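\documentclass[letterpaper,11pt,oneside,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vx}[4]{\begin{tikzpicture}[scale=.35,baseline=-3pt]
\draw[densely dotted] (-1,0)--(1,0) (0,-1)--(0,1);
\ifnum#1=1 \draw[ultra thick] (0,-1)--(0,0);\fi
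\ifnum#2=1 \draw[ultra thick] (-1,0)--(0,0);\fi
\ifnum#3=1 \draw[ultra thick] (0,0)--(0,1);\fi
\ifnum#4=1 \draw[ultra thick] (0,0)--(1,0);\fi
\end{tikzpicture}}

\begin{document}

\title{A Short Proof of Existence and Stationarity for\\
Irreversible Dynamics on KPZ States\\ of the Stochastic Six Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nicoletti and Petrov constructed an irreversible Markov dynamics with unbounded
jumps on six vertex configurations in $\ZZ^2$, and showed that it preserves the
KPZ pure states of the stochastic six vertex model. We give a short
self-contained proof of this theorem, for the same set of initial
configurations, and of their formula for the current.

The proof rests on two computations for a finite Markov chain in a rectangle.
The first is an exponential supermartingale which bounds the lengths of jumps.
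The second shows that the generator acts on the Gibbs measure by
differentiating it in the spectral parameters of the bottom and top rows. This
identity yields both stationarity and the current.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

Few irreversible growth processes in two space dimensions have explicit
stationary measures. The basic example is the dynamics on lozenge tilings due to
Borodin and Ferrari \cite{BF}. Its jumps can be arbitrarily long, so even its
existence in the full plane requires proof. Toninelli \cite{T} established
existence by comparison with the Hammersley process \cite{AD}, \cite{Se}, and
proved invariance of the dimer Gibbs measures by approximation from the torus.
Further locality results for this model appear in \cite{LegT}, \cite{LerT}. For
the six vertex model, an irreversible dynamics on the torus was found by Borodin
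and Bufetov \cite{BB}.

The stochastic six vertex model \cite{GS} has a one-parameter family of
translation invariant Gibbs measures $\pi(\sfs)$, the \emph{KPZ pure states},
constructed by Aggarwal \cite{A1}. Nicoletti and Petrov \cite{NP} introduced a
dynamics $\cC(t)$ in the full plane, and proved that it exists and preserves
these measures. Their proof, the only one we know of, has two parts. For
existence, they couple each row with an auxiliary system of jumping and
annihilating particles, which they then estimate using last passage percolation
and tail bounds for sums of exponential variables. For stationarity, they turn
the Yang--Baxter equation into a Markov map \cite{BP}, pass to a
time-inhomogeneous process in the quadrant, and compare that process with
$\cC(t)$ in the bulk. This part uses the law of large numbers of \cite{BCG} and
a coupling from \cite{A2}.

\medskip

The \textbf{proof given here} uses a single family of finite Markov chains: the
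dynamics restricted to a rectangle, with an asymmetric simple exclusion process
(ASEP) running along the left side. We establish two facts about these chains.
\begin{itemize}
\item Long jumps are unlikely (Lemma \ref{lem:main}). This is the maximal
inequality for one explicit supermartingale.
\item For every function $F$ of the configuration in a rectangle $\Lambda$, the
generator $G_\Lambda$ satisfies
\begin{equation}
\label{eq:intro_identity}
\pi[G_\Lambda F]=
\Bigl(\frac{\partial}{\partial u_{\mathrm{bottom}}}
-\frac{\partial}{\partial u_{\mathrm{top}}}\Bigr)
\pi_{\Lambda,\mathbf u}[F]\,\Big|_{\mathbf u\equiv u},
\end{equation}
where $\pi_{\Lambda,\mathbf u}$ is the version of $\pi=\pi(\sfs)$ in which each
row has its own spectral parameter (Proposition \ref{prop:identity}). The
right-hand side vanishes if $F$ does not depend on the two extreme rows, and
this leads to stationarity. In a rectangle with two rows,
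\eqref{eq:intro_identity} gives the current.
\end{itemize}
The only outside inputs are textbook facts on finite Markov chains, Poisson
processes, and martingales.

\medskip

Several ideas are borrowed. The passage to infinite volume by tracing
discrepancies backwards in time (Lemma \ref{lem:locality}) follows \cite{T} and
\cite[Lemma 5.10]{NP}, within the graphical construction of Harris \cite{H}.
Viewing the corners in a row as particles which jump and annihilate is an idea
of \cite[Section 6]{NP}. Expressing incoming probability flux through the rates
of the configuration rotated by $180^\circ$ is the method of \cite{BB}, which is
applied on the torus in \cite[Section 8.2]{NP}. The link between the dynamics
and changes of spectral parameters is how the rates were found in \cite{NP}, and
our Lemma \ref{lem:local} is modeled on Sutherland's telescoping relation
\cite{Su}, the derivative of the Yang--Baxter equation. What we add is the
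supermartingale, the boundary dynamics leading to \eqref{eq:intro_identity}, and
the deduction of stationarity and the current from that identity. The results of
\cite{NP} on the quadrant and the torus are neither used nor reproved.

\subsection{Main results}
\label{sub:main}

Fix $q,u,\sfs\in(0,1)$ and set
\begin{equation*}
\delta_1=\frac{q(1-u)}{1-qu},\qquad
\delta_2=\frac{1-u}{1-qu},\qquad
\varphi=\varphi(\sfs\mid u)=\frac{\sfs}{\sfs+u-\sfs u}.
\end{equation*}
A \emph{configuration} $\omega$ declares each edge of $\ZZ^2$ occupied ($1$) or
empty ($0$) so that every vertex has one of the following types. Occupations are
listed in the order (bottom, left; top, right).
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\text{type}&a_1&a_2&b_1&b_2&c_1&c_2\\ \hline
\rule{0pt}{20pt}&\vx0000&\vx1111&\vx1010&\vx0101&\vx1001&\vx0110\\
\text{edges}&(0,0;0,0)&(1,1;1,1)&(1,0;1,0)&(0,1;0,1)&(1,0;0,1)&(0,1;1,0)\\
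\text{weight }w_u&1&1&\delta_1&\delta_2&1-\delta_1&1-\delta_2
\end{array}
\end{equation*}
Let $\omega(x,y)$ be the type of the vertex $(x,y)$, and let $\eta(x,y)$ be the
occupation of the edge from $(x,y)$ to $(x+1,y)$. Vertices of types $c_1$ and
$c_2$ are called \emph{corners}. They are the places where $\eta(\cdot,y)$
changes its value.

We recall the dynamics of \cite{NP}. For two adjacent rows $y,y+1$, put
\begin{equation*}
D_x=D_{x,y}=\bigl(\omega(x,y),\omega(x,y+1)\bigr),\qquad
\sigma_x=\eta(x,y)-\eta(x,y+1).
\end{equation*}
We call $D_x$ a \emph{pair}, and the edge joining its two vertices the
\emph{middle edge}. The rate $r(D)$ of a pair is zero except in six cases:
\begin{equation}
\label{eq:rates}
\begin{aligned}
r(c_1,a_1)=r(c_2,a_2)&=\fa\coloneqq\frac{(1-u)q}{(1-q)(1-qu)u},\\
r(b_2,c_2)=r(b_1,c_1)&=\fb\coloneqq\frac{1-qu}{(1-u)(1-q)u},\\
r(b_2,a_1)=r(b_1,a_2)&=\fc\coloneqq\frac{1-q}{(1-u)(1-qu)}.
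\end{aligned}
\end{equation}
In each line the first pair has $\sigma_x=1$ and initiates an \emph{up jump},
while the second has $\sigma_x=-1$ and initiates a \emph{down jump}. The jump
\emph{ends} at the first $z>x$ with $\sigma_z\ne\sigma_x$ (we allow $z=\infty$).
It exchanges $\eta(j,y)$ with $\eta(j,y+1)$ for $x\le j<z$, and flips the middle
edges of $D_x$ and $D_z$. Writing $\omega^{x,y}$ for the result, we get the
formal generator
\begin{equation}
\label{eq:G}
(Gf)(\omega)=\sum_{(x,y)\in\ZZ^2}r(D_{x,y})
\bigl(f(\omega^{x,y})-f(\omega)\bigr).
\end{equation}

Let $\Omega$ be the set of configurations in which the horizontal gaps between
corners grow at most polylogarithmically (Definition \ref{def:Omega}). This is
the state space used in \cite{NP}.

\begin{theorem*}[Theorems \ref{thm:existence} and \ref{thm:stationary} in the text]
We have $\pi(\sfs)(\Omega)=1$. For every initial configuration in $\Omega$ there
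is a Markov process $\cC(t)$ with generator \eqref{eq:G} which stays in $\Omega$
at all times. This process preserves $\pi(\sfs)$.
\end{theorem*}

The height of a face decreases by $1$ when an up jump passes over it, and
increases by $1$ when a down jump does. Let $h_t$ be the height at time $t$ of
the face $[0,1]^2$.

\begin{theorem*}[Theorem \ref{thm:current} in the text]
Under $\pi(\sfs)$, the current $t^{-1}\EE(h_t-h_0)$ equals
$\frac{\partial}{\partial u}\varphi(\sfs\mid u)$.
\end{theorem*}

These statements are Theorems 5.7, 5.8, and 7.1 of \cite{NP}.

\subsection{Outline}

Section \ref{sec:model} describes $\pi(\sfs)$ and its derivatives in the
spectral parameters. Section \ref{sec:rectangle} introduces the finite chains
and proves \eqref{eq:intro_identity}. Existence and stationarity are proved in
Section \ref{sec:plane}, apart from the main estimate, whose proof is in Section
\ref{sec:estimate}. The current is computed in Section \ref{sec:current}.

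\subsection{Notation}

A configuration in a rectangle $\Lambda\subset\ZZ^2$ consists of the types of
the vertices of $\Lambda$, so it includes the edges entering and leaving
$\Lambda$. Let $\Lambda_R=[-R,R]^2\cap\ZZ^2$ and $\Lambda_\infty=\ZZ^2$. A
function is \emph{cylindric} if it depends on finitely many vertices. We write
$\mu[f]=\int f\,d\mu$. A sequence indexed by integers $R$ is \emph{negligible}
if it is $O(R^{-\zeta})$ for every $\zeta>0$.

\section{Stochastic six vertex model}
\label{sec:model}

\subsection{Pure states}

Write $\beta_\rho(1)=\rho$ and $\beta_\rho(0)=1-\rho$. The weights satisfy
\begin{equation}
\label{eq:two_sums}
\sum_{i',j'}w_u(i,j;i',j')=1,\qquad
\sum_{i,j}\beta_{\sfs}(i)\beta_\varphi(j)\,w_u(i,j;i',j')
=\beta_{\sfs}(i')\beta_\varphi(j').
\end{equation}
The second identity is trivial unless $i'+j'=1$, and then it reduces to
$\sfs(1-\varphi)(1-\delta_1)=(1-\sfs)\varphi(1-\delta_2)$, which holds because
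$1-\delta_2=u(1-\delta_1)$.

Let $\Lambda$ be a finite rectangle, and give its row $y$ a spectral parameter
$u_y\in(0,1)$. Define $\pi_{\Lambda,\mathbf u}(\omega)$ as the product of a
factor $\beta_{\sfs}$ for each edge entering $\Lambda$ from below, a factor
$\beta_{\varphi(\sfs\mid u_y)}$ for the edge entering row $y$ from the left, and
a factor $w_{u_y}$ for each vertex in row $y$. By the first identity in
\eqref{eq:two_sums}, this is a probability measure.

\begin{lemma}[cf.\ \cite{A1}]
\label{lem:marginal}
The marginal of $\pi_{\Lambda,\mathbf u}$ on a rectangle
$\Lambda'\subset\Lambda$ is $\pi_{\Lambda',\mathbf u}$.
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:two_sums} removes the top row or the right
column, one vertex at a time, starting from the upper right. The second removes
the bottom row or the left column, starting from the lower left. In each case
one detached edge remains, and its Bernoulli weight sums to $1$.
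\end{proof}

For $u_y\equiv u$, these measures are therefore the marginals of one translation
invariant measure on configurations in $\ZZ^2$. This is the KPZ pure state
$\pi=\pi(\sfs)$ as described in \cite{A1} and \cite[Section 2.3]{NP}.

The $\pi$-probability that $n$ given consecutive vertices of a row include no
corner is
\begin{equation}
\label{eq:tail}
\varphi\,\bigl(\sfs+(1-\sfs)\delta_2\bigr)^n
+(1-\varphi)\bigl(1-\sfs+\sfs\delta_1\bigr)^n\le\kappa^n
\end{equation}
for some $\kappa<1$. The two terms correspond to $\eta\equiv1$ and
$\eta\equiv0$ along these vertices.

\subsection{Derivatives in the spectral parameters}

Put $\fp_+=\frac{1}{u(1-q)}$ and $\fp_-=\frac{q}{u(1-q)}$, so that
$\fp_+-\fp_-=1/u$. From \eqref{eq:rates},
\begin{equation}
\label{eq:relations}
\fp_+=\fb\delta_2,\qquad \fp_-=\fb\delta_1,\qquad
\fa=\fb\delta_1\delta_2,\qquad \fc=\fb(1-\delta_1)(1-\delta_2).
\end{equation}
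In particular, all these numbers are at most $\fb$. The logarithmic derivatives
$k=\partial_u\log w_u$ of the weights are
\begin{equation}
\label{eq:k}
\begin{gathered}
k(a_1)=k(a_2)=0,\qquad k(b_1)=k(b_2)=-\fc,\\
k(c_1)=\frac{q}{1-qu}=\fp_--\fa,\qquad
k(c_2)=\frac{1}{u(1-qu)}=\fp_+-\fa.
\end{gathered}
\end{equation}
Number the columns of $\Lambda$ by $1,\dots,M$. Since
$\partial_u\varphi=-\varphi(1-\varphi)/u$, we have
\begin{equation}
\label{eq:S}
S_y(\omega)\coloneqq
\frac{\partial}{\partial u_y}\log\pi_{\Lambda,\mathbf u}(\omega)
\Big|_{\mathbf u\equiv u}
=\frac{\varphi-\eta(0,y)}{u}+\sum_{x=1}^M k(\omega(x,y)).
\end{equation}
Thus $\pi[S_yF]=\partial_{u_y}\pi_{\Lambda,\mathbf u}[F]\,|_{\mathbf u\equiv u}$
for any function $F$ of the configuration in $\Lambda$. By Lemma
\ref{lem:marginal},
\begin{equation}
\label{eq:orthogonal}
\pi[S_yF]=0\quad
\text{if $F$ depends only on a rectangle $\Lambda'\subset\Lambda$ disjoint from
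row $y$.}
\end{equation}

\section{Dynamics in a rectangle}
\label{sec:rectangle}

\subsection{Jumps}

Let $\fp(1)=\fp_+$, $\fp(-1)=\fp_-$, and $\fp(0)=0$. We keep numbering the
columns of $\Lambda$ by $1,\dots,M$, so that two adjacent rows carry pairs
$D_1,\dots,D_M$ and numbers $\sigma_0,\dots,\sigma_M$.

\begin{definition}[Markov chain in a rectangle]
\label{def:chain}
For any two adjacent rows of $\Lambda$, a jump is initiated at
$x\in\{1,\dots,M\}$ with rate $r(D_x)$, and at $x=0$ with rate $\fp(\sigma_0)$.
It acts as in Section \ref{sub:main}, except that the absent pairs $D_0,D_{M+1}$
are ignored, and we set $z=M+1$ if $\sigma_x=\dots=\sigma_M$. The generator of
this chain is denoted by $G_\Lambda$.
\end{definition}

The edges entering $\Lambda$ from the left thus evolve as an ASEP with rates
$\fp_\pm$. Here is the complete list of changes $D\to D'$ made by an up jump:
\begin{equation}
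\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
\text{at }x:&(b_2,a_1)\to(c_2,c_1),&(c_1,a_1)\to(b_1,c_1),&(b_2,c_2)\to(c_2,a_2);\\
\text{in between}:&(b_2,a_1)\to(a_1,b_2),&(a_2,b_1)\to(b_1,a_2);\\
\text{at }z:&(c_2,c_1)\to(a_1,b_2),&(c_2,b_1)\to(a_1,c_2),&(a_2,c_1)\to(c_1,b_2).
\end{array}
\end{equation}
Down jumps are obtained by \emph{complementation}, which exchanges occupied and
empty edges. It swaps the indices $1\leftrightarrow2$ in the vertex types,
changes the sign of $\sigma$, and preserves $r$. Formulas \eqref{eq:relations}
and the expressions for $k$ through $\fa,\fc,\fp_\pm$ are invariant under it if
we also swap $\delta_1\leftrightarrow\delta_2$ and $\fp_+\leftrightarrow\fp_-$.

We record two immediate properties of a jump initiated at $x$ and ending at $z$.
\begin{itemize}
\item[(J1)] Only vertices with abscissas in $[x,z]$ change. In both rows there
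are no corners strictly between $x$ and $z$, before or after the jump. The
vertices at $x$ and $z$ (when present) turn from corners into non-corners or
conversely.
\item[(J2)] For $j\ge x$, the new value of $D_j$ is determined by
$D_x,\dots,D_j$.
\end{itemize}

Let $r^*(D)$ be the rate of the pair $D$ rotated by $180^\circ$. Explicitly,
\begin{equation*}
r^*(a_1,c_2)=r^*(a_2,c_1)=\fa,\quad
r^*(c_1,b_2)=r^*(c_2,b_1)=\fb,\quad
r^*(a_1,b_2)=r^*(a_2,b_1)=\fc,
\end{equation*}
and $r^*=0$ otherwise. Let $w(D)$ be the product of the two vertex weights. By
\eqref{eq:relations}, the entries in the three lines of \eqref{eq:table}
satisfy, respectively,
\begin{equation}
\label{eq:balance}
r(D)\,w(D)=\fp_+w(D'),\qquad w(D)=w(D'),\qquad \fp_+w(D)=r^*(D')\,w(D').
\end{equation}
For down jumps the same holds with $\fp_-$ in place of $\fp_+$.

\subsection{A local identity}

For a pair $D=D_x$, write $\sigma^{\mathrm L}=\sigma_{x-1}$ and
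$\sigma^{\mathrm R}=\sigma_x$. Both are determined by $D$.

\begin{lemma}
\label{lem:local}
For every pair $D=(v,v')$,
\begin{equation*}
r^*(D)-r(D)+\fp(-\sigma^{\mathrm R})-\fp(-\sigma^{\mathrm L})=k(v)-k(v').
\end{equation*}
\end{lemma}
\begin{proof}
By complementation we may assume that the middle edge is empty, that is,
$v\in\{a_1,b_2,c_1\}$ and $v'\in\{a_1,b_2,c_2\}$. Both sides vanish if $v=v'$.
The other seven cases are
\begin{equation*}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
D&(\sigma^{\mathrm L},\sigma^{\mathrm R})&\text{left-hand side}&\text{right-hand side}\\ \hline
(b_2,a_1)&(1,1)&-\fc&-\fc\\
(a_1,b_2)&(-1,-1)&\fc&\fc\\
(c_1,a_1)&(0,1)&\fp_--\fa&\fp_--\fa\\
(a_1,c_2)&(-1,0)&\fa-\fp_+&\fa-\fp_+\\
(c_1,c_2)&(-1,1)&\fp_--\fp_+&\fp_--\fp_+\\
(b_2,c_2)&(0,1)&\fp_--\fb&\fa-\fp_+-\fc\\
(c_1,b_2)&(-1,0)&\fb-\fp_+&\fp_--\fa+\fc
\end{array}
\end{equation*}
The last two lines agree because $\fc=\fa+\fb-\fp_+-\fp_-$ by
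\eqref{eq:relations}.
\end{proof}

\subsection{Action on the Gibbs measure}

\begin{proposition}
\label{prop:identity}
Let $y_0$ and $y_1$ be the bottom and top rows of $\Lambda$. For every function
$F$ of the configuration in $\Lambda$,
\begin{equation*}
\pi[G_\Lambda F]=\pi\bigl[(S_{y_0}-S_{y_1})F\bigr].
\end{equation*}
\end{proposition}
\begin{proof}
Write $\pi(\omega)$ for the probability of a configuration $\omega$ in
$\Lambda$. Let $\mathrm{Out}_y(\omega)$ be the total rate of jumps from $\omega$
in rows $y,y+1$. Let $\mathrm{In}_y(\omega)$ be the sum of
$\frac{\pi(\tilde\omega)}{\pi(\omega)}\cdot(\text{rate})$ over all jumps
$\tilde\omega\to\omega$ in these rows. Then
\begin{equation*}
\pi[G_\Lambda F]=\sum_{y=y_0}^{y_1-1}
\pi\bigl[(\mathrm{In}_y-\mathrm{Out}_y)F\bigr],
\end{equation*}
so it suffices to show that $\mathrm{In}_y-\mathrm{Out}_y=S_y-S_{y+1}$. Below,
all pairs and all $\sigma_j$ refer to $\omega$.

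A jump does not change the product of the Bernoulli factors. Multiplying the
relations \eqref{eq:balance} along a jump $\tilde\omega\to\omega$ which ends at
$z$, we find that it contributes $r^*(D_z)$ to $\mathrm{In}_y$ if $z\le M$, and
$\fp(-\sigma_M)$ if $z=M+1$. This includes jumps initiated at $x=0$, where the
factor $\fp_\pm$ is the rate itself.

Conversely, if this number is nonzero for some $z\in\{1,\dots,M+1\}$, then
exactly one jump into $\omega$ ends at $z$. Indeed, $\sigma_{z-1}\ne0$, say
$\sigma_{z-1}=-1$. The right-hand sides in the first line of \eqref{eq:table}
are all the pairs with $\sigma^{\mathrm L}\ne\sigma^{\mathrm R}=-1$, and those
in the second line are all the pairs with
$\sigma^{\mathrm L}=\sigma^{\mathrm R}=-1$. So the jump must start at the least
$x\ge0$ with $\sigma_x=\dots=\sigma_{z-1}$, and reading \eqref{eq:table}
backwards produces $\tilde\omega$. Therefore
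\begin{equation*}
\mathrm{In}_y-\mathrm{Out}_y
=\fp(-\sigma_M)-\fp(\sigma_0)+\sum_{x=1}^M\bigl(r^*(D_x)-r(D_x)\bigr).
\end{equation*}
By Lemma \ref{lem:local}, this telescopes to
\begin{equation*}
\fp(-\sigma_0)-\fp(\sigma_0)
+\sum_{x=1}^M\bigl(k(\omega(x,y))-k(\omega(x,y+1))\bigr).
\end{equation*}
As $\fp(-\sigma_0)-\fp(\sigma_0)=-\sigma_0/u$, the result is $S_y-S_{y+1}$ by
\eqref{eq:S}.
\end{proof}

\section{Markov process in the full plane}
\label{sec:plane}

\subsection{Admissible configurations}

\begin{definition}
\label{def:Omega}
Let $g_R(\omega)$ be the least $n\ge1$ such that any $n$ consecutive vertices in
a row of $\Lambda_R$ include a corner. It is nondecreasing in $R$. The set
$\Omega$ of \emph{admissible configurations} consists of all $\omega$ for which
there is $p\ge1$ with $g_R(\omega)\le(\log R)^p$ for all large $R$.
\end{definition}

In \cite[Definition 5.2]{NP} one asks instead for a vertex of type $c_2$ in
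every horizontal string longer than $(\log R)^p$ with right end in $\Lambda_R$.
This defines the same set: the types $c_1$ and $c_2$ alternate along a row, so
any $2g_{2R}$ consecutive vertices in a row of $\Lambda_{2R}$ include a $c_2$.

By \eqref{eq:tail} and a union bound,
\begin{equation}
\label{eq:g_tail}
\pi(g_R>n)\le(2R+1)^2\kappa^n .
\end{equation}
Taking $n=\lfloor(\log R)^2\rfloor$ and applying the Borel--Cantelli lemma, we
get $\pi(\Omega)=1$.

\subsection{Formulations}

Place independent Poisson clocks of rate $\fb$ at the points $(x,y)\in\ZZ^2$,
and give each ring an independent mark, uniform in $[0,\fb]$. Almost surely all
ring times are distinct. A ring at $(x,y)$ initiates a jump at abscissa $x$ in
rows $y,y+1$ if its mark is less than the current rate of that jump, and does
nothing otherwise. In $\ZZ^2$ the rates are \eqref{eq:rates}. In $\Lambda_R$
they are those of Definition \ref{def:chain}, with the boundary jumps driven by
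the clocks at abscissa $-R-1$.

\begin{definition}
Let $R\le\infty$. A \emph{trajectory} in $\Lambda_R$ is a path $X(t)$, $t\ge0$,
of configurations in $\Lambda_R$ with two properties. First, the type of each
vertex is right-continuous in $t$ and changes finitely often in bounded time.
Second, $X(t)$ is obtained from $X(t^-)$ by applying the ring at time $t$ if
there is one, and $X(t)=X(t^-)$ otherwise.

A trajectory in $\ZZ^2$ is \emph{admissible} if for each $T$ there is $p$ such
that $\sup_{t\le T}g_R(X(t))\le(\log R)^p$ for all large $R$. In particular, it
stays in $\Omega$.
\end{definition}

For $R<\infty$ there is exactly one trajectory started from
$\omega|_{\Lambda_R}$. We denote it by $\cC^R(t)$; it is the Markov chain with
generator $G_{\Lambda_R}$. We write $\PP_\omega,\EE_\omega$ when the initial
configuration is $\omega$, and $\PP_\pi,\EE_\pi$ when it is sampled from $\pi$
independently of the clocks.

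\begin{theorem}[Existence]
\label{thm:existence}
For every $\omega\in\Omega$, almost surely there is a unique admissible
trajectory $\cC(t)$ with $\cC(0)=\omega$, and it is the local limit of
$\cC^R(t)$ as $R\to\infty$. It is a Markov process on $\Omega$. For cylindric
$f$, the sum \eqref{eq:G} has finitely many nonzero terms, and
\begin{equation}
\label{eq:generator}
\EE_\omega f(\cC(t))-f(\omega)=\int_0^t\EE_\omega(Gf)(\cC(t'))\,dt',\qquad
\frac{d}{dt}\EE_\omega f(\cC(t))\Big|_{t=0}=(Gf)(\omega).
\end{equation}
\end{theorem}

\begin{theorem}[Stationarity]
\label{thm:stationary}
For every cylindric $f$ and $t\ge0$ we have $\EE_\pi f(\cC(t))=\pi[f]$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:existence}}

Fix $T>0$. The following lemma is proved in Section \ref{sec:estimate}.

\begin{lemma}[Main estimate]
\label{lem:main}
There is $c=c(q,u,T)>0$ such that for all integers $R,A\ge1$ and all $\omega$
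with $g_R(\omega)\le A$,
\begin{equation*}
\PP_\omega\Bigl(\sup_{t\le T}g_R(\cC^R(t))>A^3\Bigr)\le c^{-1}R^3e^{-cA^2}.
\end{equation*}
\end{lemma}

While gaps are short, discrepancies between trajectories travel slowly.

\begin{lemma}
\label{lem:locality}
There are events $E_R$ of negligible probability, depending only on the clocks,
outside of which the following holds. Take two trajectories, in $\Lambda_{R'}$
and $\Lambda_{R''}$ with $R\le R',R''\le\infty$. If they agree on $\Lambda_R$ at
time $0$ and both satisfy $g_R\le R^{1/4}$ during $[0,T]$, then they agree on
$\Lambda_{R/2}$ during $[0,T]$.
\end{lemma}
\begin{proof}
Let $B=\lfloor R^{1/4}\rfloor$ and $n=\lfloor R/(2B)\rfloor$. For $v\in\ZZ^2$
put $U(v)=v+[-B,0]\times[-1,1]$, a set of at most $6B$ lattice points. Let $E_R$
be the event that there are points $v_1,\dots,v_n$ with $v_1\in\Lambda_{R/2}$
and $v_{i+1}\in U(v_i)$, and times $T\ge t_1>\dots>t_n>0$, such that a clock in
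$U(v_i)$ rings at time $t_i$ for each $i$. Taking the expected number of such
sequences gives
\begin{equation*}
\PP(E_R)\le(2R+1)^2(6B)^{2n}\frac{(\fb T)^n}{n!}
\le(2R+1)^2\Bigl(\frac{36e\,\fb TB^2}{n}\Bigr)^n .
\end{equation*}
This is negligible, since $n\sim R^{3/4}/2$ and $B^2\le R^{1/2}$.

Let $\tau(v)$ be the first time at which the two trajectories differ at the
vertex $v$. Suppose that $v=(x,y)\in\Lambda_{R-B}$ and $\tau(v)\le T$. Just
before $\tau(v)$, each trajectory has a corner among $(x-B,y),\dots,(x-1,y)$. By
(J1), only a clock in $[x-B,x]\times\{y-1,y\}$ can then change $v$, and by (J2),
its effect on $v$ is determined by its mark and the types in $U(v)$. Hence a
clock in $U(v)$ rings at time $\tau(v)$, and $\tau(v')<\tau(v)$ for some
$v'\in U(v)$. Starting from $v_1\in\Lambda_{R/2}$ with $\tau(v_1)\le T$, we can
apply this step $n$ times, because $R/2+(n-1)B\le R-B$. So $E_R$ occurs.
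\end{proof}

Given $p\ge1$, put $A_R=\lfloor(\log R)^p\rfloor$ and consider the event
\begin{equation*}
H_R=\bigl\{\text{for all $t\le T$:}\quad g_R(\cC^R(t))\le A_R^3,\quad
\text{and}\quad \cC^R(t)=\cC^{R+1}(t)\text{ on }\Lambda_{R/2}\bigr\}.
\end{equation*}
For large $R$ we have $A_R^3\le R^{1/4}$. Applying Lemma \ref{lem:main} to
$\cC^R$ and $\cC^{R+1}$ with $A=A_R$, and then Lemma \ref{lem:locality}, we
obtain a negligible sequence $\varepsilon_R$, independent of $\omega$, such that
\begin{equation}
\label{eq:H}
\PP_\omega(H_R^c)\le\varepsilon_R\qquad\text{whenever }g_{R+1}(\omega)\le A_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{Construction.} Let $\omega\in\Omega$, and choose $p$ so that
$g_{R+1}(\omega)\le A_R$ for all large $R$. Let $R_*\ge1$ be the least integer
such that $H_R$ holds for all $R\ge R_*$. By \eqref{eq:H}, $\PP_\omega(R_*>R)$
is negligible, so $\EE_\omega R_*<\infty$. For $R\ge R_*$, all the chains
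$\cC^{R'}$ with $R'\ge R$ agree on $\Lambda_{R/2}$ during $[0,T]$. Hence they
have a limit $\cC(t)$, and
\begin{equation}
\label{eq:limit_gaps}
\sup_{t\le T}g_R(\cC(t))\le\sup_{t\le T}g_{2R}(\cC^{2R}(t))\le A_{2R}^3,
\qquad R\ge R_*.
\end{equation}
By (J2), the effect of a given ring on a given vertex is read off from a fixed
finite set of vertices, so the update rule passes to the limit. Letting $T$ run
over the positive integers, we see that $\cC$ is an admissible trajectory.

\emph{Uniqueness and the Markov property.} Almost surely, for each integer $T$
only finitely many of the events $E_R$ occur. Then Lemma \ref{lem:locality}
shows that any two admissible trajectories with the same initial configuration
coincide. The construction expresses $\cC(t)$ as a measurable function
$\Psi_t(\omega,W)$ of $\omega$ and of the marked clocks $W$ up to time $t$. Fix
$t_0$, and let $W'$ be the clocks after $t_0$, shifted back by $t_0$. They are
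independent of the past and distributed as $W$. The path $t\mapsto\cC(t_0+t)$ is
an admissible trajectory for $W'$ which starts from $\cC(t_0)\in\Omega$. By
uniqueness it almost surely equals $\Psi_t(\cC(t_0),W')$, which is the Markov
property.

\emph{Generator.} Let $f$ depend only on $\Lambda_K$. If $g_R\le R-K$, then
every row meeting $\Lambda_K$ has a corner with abscissa in $[-R,-K-1]$. By
(J1), only the clocks in $[-R,K]\times[-K-1,K]$ can then change $f$. By
\eqref{eq:limit_gaps}, this applies throughout $[0,T]$ with $R=\max(R_*,R_0)$
for a deterministic $R_0$. So the number of nonzero terms in $(Gf)(\cC(t))$,
$t\le T$, is bounded by a single integrable random variable. Write
$f(\cC(t))-f(\omega)$ as the sum of its increments over the rings. The
compensation formula for Poisson processes gives the first identity in
\eqref{eq:generator}. For small $t$ no vertex of $\Lambda_R$ has changed, so
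$(Gf)(\cC(t))=(Gf)(\omega)$. The second identity follows by dominated
convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stationary}}

Fix $T$, and take $R$ so large that $f$ depends only on $\Lambda_{R/2}$. Put
$f^R_t(\omega)=\EE_\omega f(\cC^R(t))$, which is a function of the configuration
in $\Lambda_R$. In the rectangle $\Lambda_{R+1}$, let $S=S_{-R-1}-S_{R+1}$. We
have $\pi[Sf^R_t]=0$ by \eqref{eq:orthogonal}. Therefore Proposition
\ref{prop:identity} gives
\begin{equation*}
\frac{d}{dt}\,\pi\bigl[f^{R+1}_t\bigr]
=\pi\bigl[G_{\Lambda_{R+1}}f^{R+1}_t\bigr]
=\pi\bigl[S\,(f^{R+1}_t-f^R_t)\bigr].
\end{equation*}
By \eqref{eq:S}, $|S|\le CR$ for a constant $C$. On $H_R$ the two chains give
the same value of $f$ up to time $T$. Integrating in $t$, we get
\begin{equation*}
\bigl|\EE_\pi f(\cC^{R+1}(T))-\pi[f]\bigr|
\le 2CRT\,\|f\|_\infty\,\PP_\pi(H_R^c).
\end{equation*}
Take $p=2$ in the definition of $H_R$. Then
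$\PP_\pi(H_R^c)\le\varepsilon_R+\pi(g_{R+1}>A_R)$ is negligible by \eqref{eq:H}
and \eqref{eq:g_tail}. Since $\pi(\Omega)=1$, Theorem \ref{thm:existence} and
bounded convergence allow us to let $R\to\infty$. This yields
$\EE_\pi f(\cC(T))=\pi[f]$.\qed

\section{Proof of Lemma \ref{lem:main} via a supermartingale}
\label{sec:estimate}

Fix $(m,y)\in\Lambda_R$ and put $L=m+R+1$. For $1\le\ell\le L$, let $N_\ell$ be
the number of corners in row $y$ with abscissas in the window $(m-\ell,m]$.

For each abscissa $x\ge-R-1$, the jumps initiated at $x$ which involve row $y$
have total rate at most $\lambda\coloneqq2\fb$. A jump initiated at a non-corner
in the window creates a corner there and removes at most one. So by (J1),
$N_\ell$ can decrease in only two ways.
\begin{itemize}
\item The jump is initiated at one of the $N_\ell$ corners in the window. Then
$N_\ell$ drops by at most $2$.
\item The jump is initiated at $x=m-j$ with $\ell\le j\le L$, and ends in the
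window. Then $N_\ell$ drops by at most $1$. There are no corners in
$(m-j,m-\ell]$, so $N_j=N_\ell$ before the jump.
\end{itemize}
For $0<\alpha\le\frac12$ we have $e^{2\alpha}-1\le4\alpha$ and
$e^\alpha-1\le1$. Hence
\begin{equation}
\label{eq:drift}
G_{\Lambda_R}\,e^{-\alpha N_\ell}\le
4\lambda\alpha N_\ell\,e^{-\alpha N_\ell}
+\lambda\sum_{j=\ell}^Le^{-\alpha N_j}.
\end{equation}
We cancel the first term by letting $\alpha$ grow with time, as one does for the
generating function of a pure death process. We absorb the second by summing
over $\ell$ with geometric weights. For $0\le t\le T$, set
\begin{equation*}
\alpha_t=\tfrac12e^{4\lambda(t-T)},\qquad
\theta=\frac{\alpha_0}{A},\qquad
\Phi_t=\sum_{\ell=1}^Le^{\theta\ell-\alpha_tN_\ell}.
\end{equation*}
Since $\frac{d}{dt}\alpha_t=4\lambda\alpha_t$, inequality \eqref{eq:drift} gives
\begin{equation*}
(\partial_t+G_{\Lambda_R})\Phi_t
\le\lambda\sum_{j=1}^Le^{-\alpha_tN_j}\sum_{\ell=1}^je^{\theta\ell}
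\le\frac{\lambda}{1-e^{-\theta}}\,\Phi_t
\le\frac{2\lambda}{\theta}\,\Phi_t .
\end{equation*}
The chain is finite, so $e^{-2\lambda t/\theta}\,\Phi_t(\cC^R(t))$ is a
nonnegative supermartingale on $[0,T]$.

Initially $N_\ell\ge\lfloor\ell/A\rfloor\ge\ell/A-1$, so
$\Phi_0(\omega)\le Le^{\alpha_0}\le2(2R+1)$. If $L\ge A^3$ and $N_{A^3}=0$ at
some time $t\le T$, then $\Phi_t\ge e^{\theta A^3}=e^{\alpha_0A^2}$ at that
time. By the maximal inequality, this has probability at most
\begin{equation*}
2(2R+1)\exp\Bigl(\frac{2\lambda T}{\alpha_0}A-\alpha_0A^2\Bigr).
\end{equation*}
Finally, $g_R>A^3$ means that $N_{A^3}=0$ for some $(m,y)\in\Lambda_R$ with
$L\ge A^3$. There are at most $(2R+1)^2$ such points, and $\lambda,\alpha_0$
depend only on $q,u,T$. A union bound finishes the proof.\qed

\section{Current}
\label{sec:current}

\begin{theorem}
\label{thm:current}
For every $t>0$,
\begin{equation*}
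\frac1t\,\EE_\pi(h_t-h_0)=\frac{\partial}{\partial u}\varphi(\sfs\mid u)
=-\frac{\sfs(1-\sfs)}{(\sfs+u-\sfs u)^2}.
\end{equation*}
\end{theorem}
\begin{proof}
The height $h_t$ changes exactly when a jump in rows $0,1$ exchanges $\eta(0,0)$
with $\eta(0,1)$. The change is $-\sigma_0$, which is also the change of
$\eta(0,0)$. So the drift of the height is
\begin{equation*}
V=-\sigma_0\sum_{x\le0}r(D_x)\,\mathbf 1_{\sigma_x=\dots=\sigma_0},
\end{equation*}
and $|V|$ is the total rate of such jumps. Let $Z$ be the length of the maximal
string of non-corners in row $0$ with right end $(0,0)$. Then
$|V|\le\fb(Z+1)$, and $\pi[Z]<\infty$ by \eqref{eq:tail}. The compensation
formula and Theorem \ref{thm:stationary} give $\EE_\pi(h_t-h_0)=t\,\pi[V]$.

Take $\Lambda=[-n,0]\times\{0,1\}$ and $F=\eta(0,0)$. Then $G_\Lambda F=V$ when
$Z\le n$, and always $|G_\Lambda F|\le\fb(Z+1)$. Hence
$\pi[G_\Lambda F]\to\pi[V]$ as $n\to\infty$. By Lemma \ref{lem:marginal} and
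\eqref{eq:two_sums}, $\pi_{\Lambda,\mathbf u}[F]=\varphi(\sfs\mid u_0)$. So
Proposition \ref{prop:identity} gives, for every $n$,
\begin{equation*}
\pi[G_\Lambda F]=\pi[(S_0-S_1)F]
=\Bigl(\frac{\partial}{\partial u_0}-\frac{\partial}{\partial u_1}\Bigr)
\varphi(\sfs\mid u_0)\Big|_{\mathbf u\equiv u}
=\frac{\partial}{\partial u}\varphi(\sfs\mid u).\qedhere
\end{equation*}
\end{proof}

\end{document}
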